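\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\HGL}{\mathcal{HGL}}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step~#1.}}

\begin{document}

\title[Adjacency preservers on invertible hermitian matrices]{Adjacency preservers on invertible hermitian matrices: all fields $\FF_{q^2}$ and all sizes}
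\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invertible $n\times n$ hermitian matrices over $\FF_{q^2}$ form a graph in which two matrices are adjacent if their difference has rank one. Orel proved that this graph is a core for $q\neq 3$, and he found its automorphisms for $q\geq 4$. We show that for every prime power $q$ and all $n\geq 2$ and $m$, each adjacency preserver from this graph into the space of all $m\times m$ hermitian matrices over $\FF_{q^2}$ has the form $A\mapsto P(A^{\sigma})^{\pm1}P^{\ast}+S$, where $P$ has rank $n$. In particular, the graph is always a core, and it has no exceptional automorphisms for $q=2$ or $q=3$. We also classify the adjacency preservers on hermitian matrices whose rank lies in a prescribed interval.
\end{abstract}

\maketitle

\section{Introduction}

Two hermitian matrices $A$ and $B$ of equal size are called \emph{adjacent} if $\rank(A-B)=1$. A map between two sets of hermitian matrices \emph{preserves adjacency} if it sends adjacent pairs to adjacent pairs. Adjacency turns each such set into a graph, and the adjacency preservers are then the graph homomorphisms. A finite graph is a \emph{core} if it has no endomorphisms other than automorphisms.

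The subject goes back to Hua's fundamental theorem, which describes the automorphisms of the graph on all hermitian matrices of a given size (see~\cite{wan}). Huang and \v Semrl~\cite{HS} classified the adjacency preservers between spaces of complex hermitian matrices without assuming bijectivity or equal sizes. For finite fields, Orel~\cite{FFA} showed that the graph $\HH_n(\FF_{q^2})$ of all $n\times n$ hermitian matrices is a core.

The subgraph $\HGL_n(\FF_{q^2})$ of invertible matrices is harder to handle, since it is not closed under addition and admits the extra symmetry $A\mapsto A^{-1}$. Orel proved that it is a core for $q\geq 4$ in~\cite{I}, and for $q=2$, where it generalizes the Petersen graph, in~\cite{EJC}. In~\cite{II} he determined its automorphisms for $q\geq 4$. These papers leave open whether the graph is a core for $q=3$, and what its automorphisms are for $q\in\{2,3\}$. For $q=2$ the latter problem is raised at the end of~\cite{EJC}. Moreover, these results concern maps of $\HGL_n(\FF_{q^2})$ into itself. The proof in~\cite{I} depends on this, as it analyzes a retraction onto the core.

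Our main theorem has no restriction on $q$, and it allows the images to be singular and of any size. Below, $P^{\ast}$ is the conjugate transpose of $P$, and $A^{\sigma}$ is obtained by applying $\sigma$ to the entries of $A$.

\begin{thm}\label{main}
Let $q$ be any prime power, $n\geq 2$, and $m\geq 1$. A map $\Phi:\HGL_n(\FF_{q^2})\to\HH_m(\FF_{q^2})$ preserves adjacency if and only if $m\geq n$ and
\begin{equation}\label{standard}
\Phi(A)=P(A^{\sigma})^{\varepsilon}P^{\ast}+S
\end{equation}
for some $m\times n$ matrix $P$ of rank $n$, automorphism $\sigma$ of $\FF_{q^2}$, sign $\varepsilon\in\{1,-1\}$, and $S\in\HH_m(\FF_{q^2})$.
\end{thm}

\begin{cor}\label{core}
For every prime power $q$ and every $n\geq 2$, the graph $\HGL_n(\FF_{q^2})$ is a core. Its endomorphisms are the maps $A\mapsto PA^{\sigma}P^{\ast}$ and $A\mapsto P(A^{\sigma})^{-1}P^{\ast}$ with $P$ invertible.
\end{cor}

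Theorem~\ref{main} also gives access to other sets that are invariant under congruence. Let $\HH_n^{r,s}(\FF_{q^2})$ consist of all $A\in\HH_n(\FF_{q^2})$ with $r\leq\rank A\leq s$.

\begin{thm}\label{interval}
Let $q$ be any prime power, $0\leq r<s\leq n$, and $s\geq 2$. A map $\Phi:\HH_n^{r,s}(\FF_{q^2})\to\HH_m(\FF_{q^2})$ preserves adjacency if and only if it has the form~\eqref{standard} with $\varepsilon=1$. In particular, $\HH_n^{r,s}(\FF_{q^2})$ is a core.
\end{thm}

The graph $\HH_n^{s,s}(\FF_{q^2})$ is disconnected for $0<s<n$ (see~\eqref{rank}). Hence a congruence invariant set of hermitian matrices is a core as soon as it is connected and contains a matrix of rank at least two. The last condition is needed, because $\HH_n^{0,1}(\FF_{q^2})$ retracts onto a complete subgraph.

The proof of Theorem~\ref{main} does not use the classification results above, eigenvalues, or the nonexistence of ovoids and spreads. For $n=2$ the key step is a lower bound on the size of the neighborhood of an independent set (Lemma~\ref{expansion}), which forces injectivity. For $n\geq 3$ we apply the case $n=2$ to the copies of $\HGL_2(\FF_{q^2})$ through a given matrix, and we glue the resulting maps by means of projective geometry. Section~2 collects the background, and Section~3 contains the proofs.

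\section{Notation and auxiliary theorems}

\subsection*{Finite fields}

We write $\KK=\FF_{q^2}$ and $\overline{x}=x^q$, and we let $\FF$ be the subfield of order $q$. The trace $x\mapsto x+\overline x$ and the norm $x\mapsto x\overline x$ map $\KK$ onto $\FF$. From now on the field is omitted from the symbols $\HH_n$, $\HGL_n$, and $\HH_n^{r,s}$.

\subsection*{Hermitian matrices}

A hermitian matrix of rank $r$ is congruent to $I_r\oplus 0$, that is, it equals $P(I_r\oplus 0)P^{\ast}$ with $P$ invertible~\cite[Theorem~4.1]{bose}. The column space of $A$ is denoted by $\col A$. For a subspace $U\subseteq\KK^n$ let $\HH(U)=\{A\in\HH_n:\col A\subseteq U\}$. If the columns of $R$ form a basis of $U$, then $\HH(U)=\{RXR^{\ast}:X\in\HH_{\dim U}\}$. For $m\geq n$ we pad with zeros and regard $\KK^n$ and $\HH_n$ as subsets of $\KK^m$ and $\HH_m$.

We need three well-known formulas. If $A\in\HH_n$, $0\neq\lambda\in\FF$, and $\bx\notin\col A$, then
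\begin{equation}\label{rank}
\rank(A+\lambda\bx\bx^{\ast})=\rank A+1.
\end{equation}
If $A$ is invertible, then
\begin{align}
\det(A+RXR^{\ast})&=\det A\cdot\det(I+XR^{\ast}A^{-1}R),\label{det}\\
(A+\lambda\bx\bx^{\ast})^{-1}&=A^{-1}-\frac{\lambda}{1+\lambda\bx^{\ast}A^{-1}\bx}(A^{-1}\bx)(A^{-1}\bx)^{\ast},\label{inverse}
\end{align}
the latter whenever the denominator is nonzero. For $A\in\HGL_2$ we also have
\begin{equation}\label{J}
(\det A)^{-1}A=J\,\overline{A}^{-1}J^{\ast},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\end{equation}

We call a map of the form~\eqref{standard} \emph{standard}, and \emph{semi-affine} if it can be written with $\varepsilon=1$. Since $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$, standard maps preserve the rank of differences. A standard map remains standard if it is preceded by a map $X\mapsto Q(X^{\tau})^{\pm1}Q^{\ast}$ of $\HGL_n$ onto itself, or followed by a semi-affine bijection of $\HH_m$. All normalizations below are made by such compositions. For example, a suitable semi-affine bijection of $\HH_m$ turns~\eqref{standard} into $A\mapsto A^{\varepsilon}$.

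If $n=q=2$, then $\det A=1$ on $\HGL_2$. In that case~\eqref{J} shows that every standard map can be written with $\varepsilon=1$, and can also be written with $\sigma=\mathrm{id}$.

\subsection*{Graph theory}

We reserve the word \emph{clique} for the sets $A+\FF\bx\bx^{\ast}$, where $A\in\HH_n$ and $\bx\neq0$. The span $\spn{\bx}$ is the \emph{direction} of this clique and of its edges. By~\eqref{rank}, two adjacent matrices lie in exactly one clique, and this clique contains all their common neighbors. Thus a matrix outside a clique has at most one neighbor in it. It also follows from~\eqref{rank} that if $\rank(B-C)=2$, then the common neighbors of $B$ and $C$ lie in $B+\HH(\col(B-C))$.

A clique is \emph{full} if it is contained in $\HGL_n$. For $A\in\HGL_n$ let
$$\VV(A)=\{\spn{\bx}:\bx\neq0,\ \bx^{\ast}A^{-1}\bx=0\}.$$
By~\eqref{det}, a clique through $A$ with direction in $\VV(A)$ is full, and the determinant is constant on it. Every other clique through $A$ contains exactly one singular matrix. Let $\DD(A)$ be the set of directions of the edges of $\HGL_n$ at $A$. It consists of all 1-dimensional subspaces if $q\geq3$, and it equals $\VV(A)$ if $q=2$.

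An adjacency preserver $\Phi:\HGL_n\to\HH_m$ maps the invertible part of a clique injectively into a clique. It therefore has a well-defined \emph{direction map} $\phi_A$ on $\DD(A)$, which sends the direction of an edge $\{A,B\}$ to the direction of $\{\Phi(A),\Phi(B)\}$. By~\eqref{inverse}, the direction map of~\eqref{standard} at $A$ is induced by $\by\mapsto P\by^{\sigma}$ if $\varepsilon=1$, and by $\by\mapsto P(A^{-1}\by)^{\sigma}$ if $\varepsilon=-1$.

For $q=2$, the graph $\HGL_2$ is the Petersen graph~\cite{EJC}, and $\HH_m$ has no triangles.

\subsection*{Projective geometry}

\emph{Points}, \emph{lines}, and \emph{planes} are subspaces of dimension 1, 2, and 3. An injective semilinear map that fixes all points of a line is linear, and an injective linear map that fixes three points of a line acts on that line as a scalar. We use the following form of the fundamental theorem of projective geometry (cf.~\cite[Theorem~2.26]{artin}). Note that a map as in the statement is a collineation onto a subspace.

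\begin{thm}\label{ftpg}
Let $n\geq3$. A map from the points of $\KK^n$ to the points of $\KK^m$ that takes every line bijectively onto a line is induced by an injective semilinear map $\by\mapsto P\by^{\sigma}$.
\end{thm}

The sets $\VV(A)$ with $A\in\HGL_2$ are the \emph{circles} of the miquelian inversive plane of order $q$. A circle has $q+1$ points, three distinct points lie on exactly one circle, and $\VV(A)=\VV(B)$ if and only if $B\in\FF A$. The automorphisms of this plane are classical~\cite[Section~6.4]{dembowski}.

\begin{thm}\label{circles}
A permutation of the points of $\KK^2$ that maps circles onto circles is induced by a semilinear bijection $\by\mapsto P\by^{\sigma}$.
\end{thm}

Fix $A\in\HGL_n$ and equip $\KK^n$ with the form $\bx^{\ast}A^{-1}\by$, so that $\VV(A)$ is the set of \emph{isotropic} points. A line is a \emph{secant} (of $A$), a \emph{tangent}, or \emph{totally isotropic} if the form has rank 2, 1, or 0 on it. It then contains $q+1$, $1$, or $q^2+1$ isotropic points, respectively. A nondegenerate plane has $q^3+1$ isotropic points and no totally isotropic line. In such a plane an isotropic point is on one tangent, and any other point is on $q+1$ tangents (see~\cite{bose}). For $q=2$, the 9 isotropic points and the 12 secants of a nondegenerate plane form the affine plane of order 3.

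\begin{lemma}\label{secants}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] Every secant and every tangent lies in a nondegenerate plane.
\item[(ii)] The secants through any point span $\KK^n$.
\item[(iii)] If two distinct isotropic points are not on a common secant, then some isotropic point is joined to both of them by secants.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) To a secant, adjoin a nonisotropic vector orthogonal to it. A tangent equals $\spn{\bx,\bw}$, where $\bw$ is nonisotropic and $\bx\in\bw^{\perp}$ is isotropic. To it, adjoin a vector from $\bw^{\perp}\setminus\bx^{\perp}$.

(ii) If $\bx$ is isotropic, then $\spn{\bx,\by}$ is a secant exactly when $\by\notin\bx^{\perp}$. If $\bx$ is nonisotropic, extend it to an orthogonal basis.

(iii) The two points $\spn{\bx}$ and $\spn{\bz}$ are orthogonal. Take $\by\notin\bx^{\perp}\cup\bz^{\perp}$. As the trace is surjective, $\by+c\bx$ is isotropic for some $c\in\KK$, and this vector is still outside $\bx^{\perp}\cup\bz^{\perp}$.
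\end{proof}

\section{Proofs}

The first five results concern $2\times2$ matrices. In them we use the numbers
$$a=q^2-q+1,\qquad k=(q-1)(q^2+1)=qa-1,\qquad d=(q-1)a.$$
The graph $\HH_2$ is regular of degree $k$. The graph $\HGL_2$ has $q^4-1-k=qk$ vertices, and it is regular of degree $(q+1)(q-1)+(q^2-q)(q-2)=d$.

\begin{lemma}\label{common}
Let $B,C\in\HH_2$ satisfy $\rank(B-C)=2$.
\begin{enumerate}
\item[(i)] A clique through $B$ contains a neighbor of $C$ if and only if its direction is not in $\VV(B-C)$. Hence $B$ and $C$ have $q^2-q$ common neighbors in $\HH_2$.
\item[(ii)] Let $B$ and $C$ be invertible, with $\mu$ common neighbors in $\HGL_2$. If $C\in\FF B$, then $\mu=q^2-q$. Otherwise $q^2-2q-1\leq\mu\leq(q-1)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=B-C$. By~\eqref{det}, $B+\lambda\bx\bx^{\ast}$ is adjacent to $C$ if and only if $\lambda\bx^{\ast}D^{-1}\bx=-1$, which proves (i). In (ii), this neighbor is singular if and only if $\bx^{\ast}(D^{-1}-B^{-1})\bx=0$. The hermitian matrix $D^{-1}-B^{-1}=D^{-1}CB^{-1}$ has an inverse $E$, so
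$$\mu=q^2+1-|\VV(D)\cup\VV(E)|.$$
The two circles coincide if $C\in\FF B$. Otherwise they are distinct and share at most two points.
\end{proof}

For $Z\subseteq\HGL_2$, let $\NN(Z)$ be the set of vertices of $\HGL_2$ that have a neighbor in $Z$.

\begin{lemma}\label{expansion}
Let $q\geq3$ and let $Z\subseteq\HGL_2$ consist of $z\geq2$ pairwise nonadjacent matrices. Then
$$|\NN(Z)|\geq k+(q-2)z.$$
If equality holds, then $q=3$ and $Z=\{X,-X\}$ for some $X$.
\end{lemma}
\begin{proof}
If $z=2$, then Lemma~\ref{common} gives
$$|\NN(Z)|\geq2d-(q^2-q)=k+2(q-2)+(q-3)(q^2-q-1),$$
with equality only if the two matrices are proportional. This settles the case $z=2$.

Let $z\geq3$, and let $f(X)$ be the number of neighbors in $Z$ of a vertex $X\in\HGL_2$. Then $\sum f(X)=dz$. A member of $Z$ is proportional to at most $q-2$ other members, and $q^2-q=(q-1)^2+(q-1)$. So Lemma~\ref{common} yields
$$\sum f(X)^2\leq dz+z\big((z-1)(q-1)^2+(q-2)(q-1)\big)=(q-1)^2z(z+q).$$
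By the Cauchy--Schwarz inequality, $|\NN(Z)|-(q-2)z\geq g(z)$, where
$$g(z)=\frac{a^2z}{z+q}-(q-2)z.$$
Since $6a-(2q+1)(q+3)=(4q-1)(q-3)\geq0$, we have
$$g(3)\geq\big(q+\tfrac12\big)a-3(q-2)=k+\tfrac12(q^2-7q+15)>k.$$
Since $a^2=(q-1)(k+q)+q$, we also have $g(k)>k$. The function $g$ is concave, so the claim holds with strict inequality for $3\leq z\leq k$. Finally, $z>k$ is impossible. Indeed, a $k$-element subset $Z'\subseteq Z$ would satisfy $|\NN(Z')|>qk-k$, although $\NN(Z')$ is disjoint from $Z'$.
\end{proof}

In the next proof, as in~\cite{I}, a triangle in the image is used to force two cliques onto the same clique.

\begin{lemma}\label{isometry}
If $\Phi:\HGL_2\to\HH_m$ preserves adjacency, then $\rank(\Phi(B)-\Phi(C))=\rank(B-C)$ for all $B,C\in\HGL_2$.
\end{lemma}
\begin{proof}
Two distinct nonadjacent vertices of the Petersen graph are joined by paths of lengths 2 and 3. For $q=2$ the claim follows, since $\HH_m$ has no triangles. Let $q\geq3$.

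\step{1} If $B,C\in\HGL_2$ and $\rank(B-C)=2$, then there are disjoint full cliques $L\ni B$ and $M\ni C$ and adjacent matrices $X\in L\setminus\{B\}$ and $Y\in M\setminus\{C\}$.

The $q+1$ full cliques through $B$ contain $(q+1)(q-1)$ matrices other than $B$. At most $q+1$ of them are adjacent to $C$. At most two of them lie in $\FF C$, as they all have the same determinant. Since $(q+1)(q-2)>2$, one of these matrices, say $X$, has neither property. Let $L$ be the clique through $B$ and $X$. The circles $\VV(C)$ and $\VV(C-X)$ are distinct. By Lemma~\ref{common}(i), at least $q-1\geq2$ full cliques through $C$ therefore contain a neighbor of $X$. At most one clique through $C$ meets $L$, so a suitable $M$ exists.

\step{2} $\Phi$ is injective.

Suppose that $\Phi(B)=\Phi(C)$ with $B\neq C$. Then $\rank(B-C)=2$. Take $L,M,X,Y$ from Step~1. The matrices $\Phi(B),\Phi(X),\Phi(Y)$ are pairwise adjacent, so they lie in a clique $\ell$, and $\Phi(L)=\ell=\Phi(M)$. Let $Z_1,\ldots,Z_q$ be the preimages of the members of $\ell$. Each $Z_i$ consists of at least two pairwise nonadjacent matrices.

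A vertex in $\bigcup Z_i$ belongs to at most $q-1$ of the sets $\NN(Z_i)$. Any other vertex belongs to at most one of them, because its image has at most one neighbor in $\ell$. Hence
$$\sum_{i=1}^q|\NN(Z_i)|\leq qk+(q-2)\sum_{i=1}^q|Z_i|.$$
So equality holds in Lemma~\ref{expansion} for each $Z_i$, which means that $q=3$ and $M=-L$. Write $L=X+\FF\bx\bx^{\ast}$ and $Y=-(X+\lambda\bx\bx^{\ast})$. In characteristic three, $Y-X=X-\lambda\bx\bx^{\ast}$. This matrix lies in $L$ and is thus invertible, contrary to the adjacency of $X$ and $Y$.

\step{3} If $\rank(B-C)=2$, then $\rank(\Phi(B)-\Phi(C))=2$.

By Lemma~\ref{common}, $B$ and $C$ have at least $q^2-2q-1>q-2$ common neighbors in $\HGL_2$. By Step~2, $\Phi(B)$ and $\Phi(C)$ are distinct and have more than $q-2$ common neighbors. Hence they are not adjacent, and their difference has rank at most two.
\end{proof}

\begin{lemma}\label{reduction}
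If $\Phi:\HGL_2\to\HH_m$ preserves adjacency, then $\Phi(A)=R\Phi_0(A)R^{\ast}+S$ for some automorphism $\Phi_0$ of the graph $\HGL_2$, some $m\times2$ matrix $R$ of rank two, and some $S\in\HH_m$.
\end{lemma}
\begin{proof}
Let $W_B$ be the span of the image of $\phi_B$. By Lemma~\ref{isometry}, $\phi_B$ is injective, so $\dim W_B\geq2$. Let $\rank(B-C)=2$. Every neighbor $B'$ of $B$ satisfies $\rank(\Phi(B')-\Phi(C))\leq2$, so~\eqref{rank} gives $W_B\subseteq\col(\Phi(B)-\Phi(C))$. By dimension and symmetry,
$$W_B=\col(\Phi(B)-\Phi(C))=W_C.$$
Since $2d<qk$, for any two adjacent vertices there is a third vertex adjacent to neither. Hence $W_B$ is a line $W$ that does not depend on $B$, and the image of $\Phi$ lies in a coset of $\HH(W)$. We may therefore assume that $m=2$.

The image $\Omega$ of $\Phi$ induces a graph isomorphic to $\HGL_2$. Its complement $\Sigma=\HH_2\setminus\Omega$ has $k+1$ elements, and we must show that $\Sigma$ is a translate of the set of singular matrices. A clique that meets $\Omega$ has at most one member in $\Sigma$. This is trivial for $q=2$. For $q\geq3$ it holds because each $\phi_B$ permutes the points of $\KK^2$, while each clique through $B$ has at least $q-1$ invertible members. So if $Y\in\Sigma$ lies in $t(Y)$ cliques contained in $\Sigma$, then $Y$ has $e(Y)=k-(q-1)t(Y)$ neighbors in $\Omega$.

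We have $\sum_{Y\in\Sigma}e(Y)=qk(k-d)$. The sum $\sum_{Y\in\Sigma}e(Y)(e(Y)-1)$ counts the common neighbors in $\Sigma$ of ordered pairs of distinct members of $\Omega$. Such a pair has $q-2$ common neighbors in $\HH_2$ if it is adjacent, and $q^2-q$ otherwise. So this sum is determined by the isomorphism type of the graph induced by $\Omega$. Consequently $\sum t(Y)$ and $\sum t(Y)^2$ do not depend on $\Phi$, and we can compute them for the inclusion map. There $t(0)=q^2+1$, while $t=1$ on the $k$ matrices of rank one. Thus
$$\sum_{Y\in\Sigma}t(Y)=q(q^2+1),\qquad\sum_{Y\in\Sigma}t(Y)(t(Y)-1)=(q^2+1)q^2.$$
These equations say that $\Sigma$ contains exactly $q^2+1$ cliques and that any two of them meet. Every triangle lies in a single clique, so all these cliques pass through one matrix $S$. Their union $\{Y:\rank(Y-S)\leq1\}$ has $k+1$ elements and therefore equals $\Sigma$.
\end{proof}

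\begin{prop}\label{two}
Every adjacency preserver $\Phi:\HGL_2\to\HH_m$ is standard.
\end{prop}
\begin{proof}
By Lemma~\ref{reduction} we may assume that $\Phi$ is an automorphism of $\HGL_2$. It permutes the full cliques, since these are the sets of $q$ pairwise adjacent vertices.

\step{1} Distinct full cliques $L=A+\FF\bx\bx^{\ast}$ and $M=B+\FF\by\by^{\ast}$ have the same direction if and only if $\rank(X-Y)=2$ for all $X\in L$ and $Y\in M$.

On $2\times2$ matrices the adjugate is linear, and $\det(X+\lambda\bx\bx^{\ast})=\det X+\lambda\bx^{\ast}\adj(X)\bx$. If $\spn{\bx}=\spn{\by}$, then $\bx^{\ast}\adj(A-B)\bx=0$, so $\det(X-Y)$ is constant on $L\times M$. The constant is nonzero, since otherwise $B\notin L$ would be adjacent to all members of $L$. If $\spn{\bx}\neq\spn{\by}$, then $\bx^{\ast}\adj(\by\by^{\ast})\bx=\det(\bx\bx^{\ast}+\by\by^{\ast})\neq0$. So $\bx^{\ast}\adj(A-Y)\bx\neq0$ for some $Y\in M$, and then $\det(X-Y)=0$ for some $X\in L$.

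\step{2} We may assume that $\Phi(A)=f(A)A$ with $0\neq f(A)\in\FF$.

Every point of $\KK^2$ is the direction of a full clique. By Step~1, $\Phi$ induces a permutation $\pi$ of these points, and $\pi(\VV(A))=\VV(\Phi(A))$ for all $A$. By Theorem~\ref{circles}, $\pi$ is also induced by an automorphism $X\mapsto PX^{\sigma}P^{\ast}$. After composing $\Phi$ with the inverse of the latter, we have $\VV(\Phi(A))=\VV(A)$, as required.

\step{3} One of the functions $f(A)$ and $f(A)\det A$ is constant.

If $A$ and $B$ are adjacent, then $\det(\alpha A-\beta B)$ is a quadratic form in $(\alpha,\beta)$ that vanishes at $(1,1)$. So it equals $(\alpha-\beta)(\alpha\det A-\beta\det B)$. As $\Phi(A)$ and $\Phi(B)$ are adjacent too, we obtain
\begin{equation}\label{alternative}
f(A)=f(B)\qquad\text{or}\qquad f(A)\det A=f(B)\det B.
\end{equation}
In particular, $f$ is constant on every full clique.

We claim that $\det A=\det C$ implies $f(A)=f(C)$. If $A$ and $C$ are adjacent, this follows from~\eqref{alternative}. If they are neither adjacent nor proportional, then $\VV(A)\neq\VV(A-C)$. By Lemma~\ref{common}(i), a full clique through $A$ then contains a neighbor of $C$, and we apply~\eqref{alternative} twice. If $A$ and $C$ are proportional, we first replace $A$ by one of its neighbors on a full clique. This proves the claim, so $f(A)=h(\det A)$ for some function $h$.

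Suppose that $h(\alpha)\neq h(\beta)$ for some $\alpha,\beta$. Applied to $\diag(1,\alpha)$ and $\diag(1,\beta)$, condition~\eqref{alternative} gives $\alpha h(\alpha)=\beta h(\beta)$. Any value $h(\delta)$ differs from $h(\alpha)$ or from $h(\beta)$, so the same argument shows that $\delta h(\delta)$ is constant. This completes Step~3.

\smallskip
Hence $\Phi(A)=\gamma A$ or $\Phi(A)=\gamma(\det A)^{-1}A$ with $0\neq\gamma\in\FF$. Both maps are standard, by~\eqref{J} and the surjectivity of the norm.
\end{proof}

We turn to larger matrices. The next lemma is known~\cite{II,EJC}, and we include a short proof.

\begin{lemma}\label{connected}
The graph $\HGL_n$ is connected for $n\geq2$.
\end{lemma}
\begin{proof}
The graph $\HGL_2$ is connected by Lemma~\ref{common} if $q\geq3$, and it is the Petersen graph if $q=2$. The group $GL_n(\KK)$ acts transitively on $\HGL_n$ by congruence. The stabilizer of the component of $I$ contains the permutation matrices and all matrices $P\oplus I_{n-2}$ with $P\in GL_2(\KK)$. These generate $GL_n(\KK)$.
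\end{proof}

The following lemma is related to known uniqueness theorems for embeddings of hermitian varieties, such as~\cite{KSS}. We prove the version that we need directly.

\begin{lemma}\label{projective}
Let $n\geq3$ and $A\in\HGL_n$, and let $\phi$ map $\DD(A)$ to the points of $\KK^m$. Suppose that for every secant or totally isotropic line $L$, the points of $\DD(A)$ on $L$ are mapped injectively into a line $L'$. Then $\phi$ is induced by an injective semilinear map.
\end{lemma}
\begin{proof}
We verify the hypothesis of Theorem~\ref{ftpg} in two steps.

\step{1} $\phi$ extends to all points so that each secant $L$ is mapped bijectively onto $L'$.

Only $q=2$ needs an argument. In this case a line has 5 points and a plane has 21 points. Let $\Pi$ be a plane that contains a secant $L$. We claim that the images of the isotropic points of $\Pi$ span at most a plane. If $\Pi$ is nondegenerate, this holds because the affine plane of order 3 is generated by any of its lines and one further point. If $\Pi$ is degenerate, it holds because each isotropic point of $\Pi$ is on a totally isotropic line that joins the radical of $\Pi$ to a point of $L$.

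Let $p$ be a nonisotropic point. The secants through $p$ correspond to the nonisotropic points of $p^{\perp}$. So there are two of them if $n=3$, and at least 12 if $n\geq4$. Their isotropic points form disjoint triples, and $\phi$ is injective on $\VV(A)$ because no tangent contains two isotropic points. The corresponding lines $L'$ are therefore distinct, as $6>5$, and they meet pairwise by the claim above. If $n\geq4$, they do not all lie in one plane, as $36>21$. In either case they have a unique common point, which we define to be $\phi(p)$.

Now every secant $L$ is mapped into $L'$. To see that this map is injective, choose a nondegenerate plane $\Pi\supseteq L$. The images of its isotropic points form a set $O$ of 9 points in a plane $\Pi'$. For each secant $M\subseteq\Pi$, the line $M'$ contains exactly three points of $O$, since a fourth would force it to contain all nine. Each point of $O$ is on four of these 12 lines, which together cover $O$. It is therefore on one further line of $\Pi'$, which meets $O$ nowhere else. This accounts for all $12+9$ lines of $\Pi'$. The five lines of $\Pi'$ through a point outside $O$ thus split $O$ into parts of sizes 1 and 3, so exactly two of them are lines $M'$.

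The two nonisotropic points $p_1,p_2$ of $L$ lie on further secants $M_1\neq M_2$ in $\Pi$. The point $\phi(p_i)=L'\cap M_i'$ is not in $O$, because $L$ and $M_i$ share no isotropic point. If $\phi(p_1)=\phi(p_2)$, this point would lie on the three lines $L',M_1',M_2'$, which was just excluded. Step~1 follows.

\step{2} Each tangent $M$ is mapped bijectively onto a line.

Here $q$ is arbitrary. Let $\Pi$ be a nondegenerate plane that contains $M$. In this step we consider only points and secants in $\Pi$. Any two isotropic points are joined by a secant, so $\phi$ is injective on them.

Suppose that $\phi(p_1)=\phi(p_2)$ for distinct points $p_1,p_2$, which then span a tangent. Let $L$ be a secant through $p_1$. Every secant $L_2$ through $p_2$ meets $L$ in a point $p_3\neq p_1$. So $L_2'$ and $L'$ share the distinct points $\phi(p_1)$ and $\phi(p_3)$, and $L_2'=L'$. The secants through $p_2$ contain at least $(q^3+1)-(q+1)$ isotropic points. Hence $q^3-q\leq q^2+1$, which is false. So $\phi$ is injective on $\Pi$.

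Let $p$ be the isotropic point of $M$, and let $L$ be a secant that misses $p$. Then $\phi(p)$ and $L'$ span a plane $\Pi'$. The $q^2$ secants through $p$ meet $L$, so they are mapped onto $q^2$ distinct lines of $\Pi'$ through $\phi(p)$. In particular, all points off $M$ are mapped into $\Pi'$. So are the points of $M$, since each of them lies on a secant. By injectivity, $M$ is mapped bijectively onto the remaining line of $\Pi'$ through $\phi(p)$.
\end{proof}

For $A\in\HGL_n$ and a secant $U$ of $A$, put
$$\QQ(A,U)=(A+\HH(U))\cap\HGL_n.$$
Let the columns of $R$ form a basis of $U$ with $R^{\ast}A^{-1}R=I_2$. By~\eqref{det}, the map
\begin{equation}\label{iota}
\iota(X)=A+R(X-I_2)R^{\ast}
\end{equation}
is a graph isomorphism from $\HGL_2$ onto $\QQ(A,U)$. If $A=I$, then $\iota(X)^{-1}=\iota(X^{-1})$.

\begin{cor}\label{local}
Let $n\geq3$. Every direction map of an adjacency preserver $\Phi:\HGL_n\to\HH_m$ is induced by an injective semilinear map.
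\end{cor}
\begin{proof}
Let $U$ be a secant of $A$ with $R$ as above, or a totally isotropic line with any basis as the columns of $R$. In both cases~\eqref{det} shows that~\eqref{iota} maps $\HGL_2$ into $\HGL_n$. By Proposition~\ref{two}, $\Phi\circ\iota$ is standard. So its direction map $\spn{\by}\mapsto\phi_A(\spn{R\by})$ takes $\DD(I_2)$ injectively into a line. The points $\spn{R\by}$ are all the points of $\DD(A)$ on $U$, unless $q=2$ and $U$ is totally isotropic. In that case the basis can be chosen so that they are any three given points of $U$, which gives the same conclusion. Hence Lemma~\ref{projective} applies.
\end{proof}

\begin{lemma}\label{perspectivity}
Let $m\geq n\geq3$, and let $0\neq\bx\in\KK^n$ satisfy $\bx^{\ast}\bx=0$. Suppose that an injective semilinear map $T:\KK^n\to\KK^m$ leaves invariant $\spn{\bx}$ and every secant of $I$ through $\spn{\bx}$. Then $T\by=c(\by+f(\by)\bx)$ for some scalar $c\neq0$ and some linear functional $f$. In particular, $T$ is linear.
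\end{lemma}
\begin{proof}
The functional $\by\mapsto\bx^{\ast}\by$ is well defined on $E=\KK^n/\spn{\bx}$. Let $E_0$ be the complement of its kernel. The map induced by $T$ multiplies each $\by\in E_0$ by a nonzero scalar $c(\by)$. Given $\by_1,\by_2\in E_0$, we can use $|\KK|\geq4$ to pick $\bz\in E_0$ outside $\spn{\by_1}\cup\spn{\by_2}$, and to rescale it so that $\by_1+\bz,\by_2+\bz\in E_0$. Additivity gives $c(\by_1)=c(\bz)=c(\by_2)$. Since $E_0$ generates $E$ additively, $T$ induces a nonzero scalar map on $E$. So $T$ is linear and has the stated form.
\end{proof}

With these tools the local standard maps can be glued together.

\begin{proof}[Proof of Theorem~\ref{main}]
Standard maps preserve adjacency. For the converse, Proposition~\ref{two} lets us assume that $n\geq3$. By Lemma~\ref{connected}, the following two steps suffice.

\step{1} For each $A\in\HGL_n$ there is a standard map $\Psi_A$ that agrees with $\Phi$ on $\QQ(A,U)$ for all secants $U$ of $A$.

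We may assume that $A=I$. By Corollary~\ref{local} we have $m\geq n$, and we may also assume that $\Phi(I)=I$ and that $\phi_I$ fixes every point of $\DD(I)$. Let $U$ be a secant of $I$, with $R$ and $\iota$ as in~\eqref{iota}. By Proposition~\ref{two},
$$\Phi(\iota(X))=I+P\big((X^{\sigma})^{\varepsilon}-I_2\big)P^{\ast},$$
where we choose $\sigma=\mathrm{id}$ if $q=2$. Comparing direction maps, we get $\spn{P\by^{\sigma}}=\spn{R\by}$ for all $\spn{\by}\in\DD(I_2)$. Hence $\sigma=\mathrm{id}$ for every $q$, and $P$ is a scalar multiple of $R$. So there are $\varepsilon_U\in\{1,-1\}$ and $0\neq\gamma_U\in\FF$ such that
\begin{equation}\label{quad}
\Phi(X)=I+\gamma_U\varepsilon_U(X^{\varepsilon_U}-I)\qquad\big(X\in\QQ(I,U)\big).
\end{equation}
We must show that $\gamma_U$ and $\varepsilon_U$ do not depend on $U$. By Lemma~\ref{secants}(iii), it is enough to compare the secants through one isotropic point $\spn{\bx}$. Put $B=I+\bx\bx^{\ast}$, so that $B^{-1}=I-\bx\bx^{\ast}$. For each secant $U\ni\bx$ of $I$, formula~\eqref{quad} gives $\Phi(B)=I+\gamma_U\bx\bx^{\ast}$. This settles $\gamma_U$.

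The neighbors of $B$ with direction in $U$ lie in $\QQ(I,U)$, and they account for at least three points of $U$. By~\eqref{quad} and~\eqref{inverse}, on these points $\phi_B$ is induced by the linear map $T_U:U\to U$ given by
$$T_U\by=\begin{cases}\by&\text{if }\varepsilon_U=1,\\ \by-(\bx^{\ast}\by)\bx&\text{if }\varepsilon_U=-1.\end{cases}$$
By Corollary~\ref{local}, $\phi_B$ is induced by an injective semilinear map $T$, which must leave $\spn{\bx}$ and all these $U$ invariant. By Lemma~\ref{perspectivity} we may take $T\by=\by+f(\by)\bx$ with $f$ linear. The linear maps $T|_U$ and $T_U$ agree on three points, so they are proportional. Both induce the identity on $U/\spn{\bx}$, so they are equal.

Thus, for $\bx^{\ast}\by=1$ and $U=\spn{\bx,\by}$, we have $f(\by)=0$ if $\varepsilon_U=1$, and $f(\by)=-1$ if $\varepsilon_U=-1$. On the affine hyperplane $\bx^{\ast}\by=1$, a linear functional is either constant or takes all $q^2\geq4$ values. So $f$ is constant there, and $\varepsilon_U$ is the same for all secants $U\ni\bx$.

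\step{2} If $A$ and $B$ are adjacent, then $\Psi_A=\Psi_B$.

We may assume that $A=I$. Let $\spn{\bx}$ be the direction of the edge $\{I,B\}$, and let $U\ni\bx$ be a secant of $I$. Then $B=\iota(Y)$ for some $Y\in\HGL_2$, and $R^{\ast}B^{-1}R=Y^{-1}$. So $U$ is also a secant of $B$, and $\QQ(B,U)=\QQ(I,U)$. Hence $\Psi_I$ and $\Psi_B$ agree on all these sets.

Inversion maps each $\QQ(I,U)$ onto itself. After a normalization it therefore suffices to prove that a standard map
$$\Psi(X)=I+P\big((X^{\sigma})^{\varepsilon}-I\big)P^{\ast}$$
is the inclusion if it fixes $\QQ(I,U)$ pointwise for all secants $U\ni\bx$. The map $\by\mapsto P\by^{\sigma}$ fixes the points of $\DD(I)$ on each such $U$. If $q\geq3$, this gives $\sigma=\mathrm{id}$ at once. If $q=2$, then $\bx$ is isotropic, and $\sigma=\mathrm{id}$ by Lemma~\ref{perspectivity}. So $P$ acts as a scalar on each $U$. These lines share $\bx$ and span $\KK^n$, whence $\Psi(X)=I+\gamma(X^{\varepsilon}-I)$ with $\gamma\in\FF$.

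Evaluation at $I+\by\by^{\ast}$, for a nonzero isotropic $\by\in U$, gives $\gamma\varepsilon=1$ in $\FF$. If $\varepsilon=-1$, then every $X\in\QQ(I,U)$ satisfies $X=2I-X^{-1}$, that is, $(X-I)^2=0$. This fails for $X=\iota(Y)$ whenever $Y\in\HGL_2$ and $\rank(Y-I_2)=2$. So $\varepsilon=1$ and $\Psi(X)=X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{core}]
By Theorem~\ref{main}, an endomorphism has the form~\eqref{standard} with $P$ invertible. It is injective, and hence an automorphism of the finite graph $\HGL_n$. Moreover, $X+S$ is invertible for all $X\in\HGL_n$. If $S=Q(I_r\oplus0)Q^{\ast}$ with $Q$ invertible, then the choice $X=-QQ^{\ast}$ shows that $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interval}]
Let $\Phi$ preserve adjacency. We have to show that $\Phi$ is semi-affine. Steps~1 and~2 treat $s=n$, while Steps~3 and~4 treat $s<n$.

\step{1} If $s=n$, then the restriction of $\Phi$ to $\HGL_n$ is semi-affine.

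The restriction is standard by Theorem~\ref{main}. If it is not semi-affine, then $(n,q)\neq(2,2)$, and we may assume that $\Phi(X)=X^{-1}$ on $\HGL_n$. Let $C=I_{n-1}\oplus0$. For all $\bz\in\KK^{n-1}$ and $0\neq\lambda\in\FF$, the matrix $\Phi(C)$ is adjacent to
$$Y_{\bz,\lambda}=\left(C+\lambda\begin{bmatrix}\bz\\1\end{bmatrix}\begin{bmatrix}\bz\\1\end{bmatrix}^{\ast}\right)^{-1}=\begin{bmatrix}I_{n-1}&-\bz\\-\bz^{\ast}&\bz^{\ast}\bz+\lambda^{-1}\end{bmatrix}.$$
For $\bw\neq\bz$, the column space of $Y_{\bz,1}-Y_{\bw,1}$ is the line $\spn{\bz-\bw,\be_n}$, where $\be_n$ is the last standard vector of $\KK^n$. We claim that the edge $\{Y_{\bz,1},\Phi(C)\}$ has direction $\spn{\be_n}$. If $q\geq3$, this holds because $\Phi(C)$ has two neighbors in the clique $Y_{\bz,1}+\FF\be_n\be_n^{\ast}$. If $n\geq3$, it holds because the direction lies on all the lines $\spn{\bz-\bw,\be_n}$. As $\bz$ is arbitrary, we get $Y_{\bz,1}-Y_{\bw,1}\in\FF\be_n\be_n^{\ast}$, a contradiction.

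\step{2} If $s=n$, then $\Phi$ is semi-affine.

By Step~1 we may assume that $\Phi$ fixes all matrices of rank $n$. We use downward induction on the rank. Let $C$ have rank $j$, where $r\leq j<n$, and suppose that $\Phi$ fixes all matrices of rank $j+1$. Choose three distinct points $\spn{\bx_i}$ of $\KK^n$ outside $\col C$. By~\eqref{rank}, $D=\Phi(C)-C$ is adjacent to $\lambda\bx_i\bx_i^{\ast}$ for all $i$ and all $\lambda\neq0$. If $q\geq3$, then $D$ lies in each clique $\FF\bx_i\bx_i^{\ast}$. If $q=2$, then Lemma~\ref{common}(i), applied in $\HH(\spn{\bx_1,\bx_i})$, shows that $D\in\{0,\bx_1\bx_1^{\ast}+\bx_i\bx_i^{\ast}\}$ for $i=2,3$. In both cases $D=0$.

\smallskip
Now let $s<n$. For each $s$-dimensional subspace $U$, Step~2 provides a map $\Psi_U:\HH(U)\to\HH_m$ that agrees with $\Phi$ on the matrices of rank at least $r$. It has the form
$$\Psi_U\Big(\sum_i\bx_i\bx_i^{\ast}\Big)=S_U+\sum_i(T_U\bx_i)(T_U\bx_i)^{\ast}\qquad(\bx_i\in U),$$
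where $T_U:U\to\KK^m$ is injective and semilinear.

\step{3} If $W=U_1\cap U_2$ has dimension $s-1$, then $\Psi_{U_1}=\Psi_{U_2}$ on $\HH(W)$.

The two maps agree on the matrices with column space $W$. Suppose first that $s\geq3$ or $q\geq3$. Then each rank-one matrix in $\HH(W)$ is a difference of two matrices with column space $W$. For $s\geq3$ this is because every point of $W$ is the direction of a full clique in $\HH(W)\cong\HH_{s-1}$, and for $s=2$, $q\geq3$ it is clear. So the additive maps $\Psi_{U_i}-S_{U_i}$ agree on $\HH(W)$, and then $S_{U_1}=S_{U_2}$.

Let $s=q=2$ and $W=\spn{\bw}$. Over $\FF_4$ the matrix $\bx\bx^{\ast}$ depends only on $\spn{\bx}$, and we only need to prove that $S_{U_1}=S_{U_2}$. Translate $\Phi$ so that $\Phi(\bw\bw^{\ast})=0$, and put $V_i=T_{U_i}U_i$ and $\bu_i=T_{U_i}\bw$. Then $S_{U_i}=\bu_i\bu_i^{\ast}$. The nine rank-one matrices in $\HH(U_1)\cup\HH(U_2)$ are mapped to $0$ and to the matrices
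$$\bu_i\bu_i^{\ast}+\by_i\by_i^{\ast}\qquad\big(\by_i\in V_i\setminus\spn{\bu_i},\ i=1,2\big).$$
Any two rank-one matrices lie in a common $\HH(U)$, so any two of these nine images differ by a matrix of rank two. This excludes $V_1=V_2$, since $\HH(V_1)$ is a union of eight cliques. It also excludes $V_1\cap V_2=0$, which would give a difference of rank four. So $V_1\cap V_2$ is a point $\spn{\bt}$.

Suppose that $\spn{\bt}\neq\spn{\bu_1}$. Take $\by_1=\bu_1+\bt$, and choose $\by_2$ so that one of $\bu_2,\by_2$ spans $\spn{\bt}$. The other one, say $\bz$, is not in $V_1$. The difference of the two corresponding images is
$$\bu_1\bu_1^{\ast}+\by_1\by_1^{\ast}+\bt\bt^{\ast}+\bz\bz^{\ast}=\bu_1\bt^{\ast}+\bt\bu_1^{\ast}+\bz\bz^{\ast},$$
which has rank three. This contradiction and symmetry give $\spn{\bu_1}=\spn{\bt}=\spn{\bu_2}$, as required.

\step{4} If $s<n$, then $\Phi$ is semi-affine.

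Any two $s$-dimensional subspaces $U,U'$ are linked by a chain of $s$-dimensional subspaces containing $U\cap U'$, in which consecutive members meet in dimension $s-1$. By Step~3, $\Psi_U=\Psi_{U'}$ on $\HH(U\cap U')$. In particular, all $S_U$ are equal, and we may assume that they are zero. Moreover, the point $\spn{T_U\bx}$ does not depend on the choice of $U\ni\bx$. The map $\spn{\bx}\mapsto\spn{T_U\bx}$ takes lines bijectively onto lines, so by Theorem~\ref{ftpg} we may assume that it fixes all points. Then each $T_U$ is a scalar, and $\Psi_U(X)=\gamma_UX$ with $0\neq\gamma_U\in\FF$. By Step~3 again, $\gamma_U$ does not depend on $U$.

\smallskip
Semi-affine maps are injective, so every endomorphism of the finite graph $\HH_n^{r,s}$ is an automorphism.
\end{proof}

\end{document}
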